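# The Shape of the Matérn Likelihood: Universality, Multiple Maxima and Computational Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the likelihood of the Matérn model can have several local maxima has been debated since Warnes and Ripley reported an example that later authors could not reproduce. We show that it can, and that its shape is essentially unrestricted. For every smoothness and nugget proportion, every continuous function on a compact interval of range parameters is, up to a constant and an arbitrarily small error, the profile log-likelihood of some data set on the integers. Arbitrarily many local maxima also occur when the range, smoothness and nugget are estimated jointly. On suitable designs, multiple maxima occur with high probability under the correct model, and they become arbitrarily deep under an arbitrarily small misspecification of the spectral density. Finally, we prove that with one range parameter per coordinate it is NP-hard to maximize the log-likelihood of $n$ observations, even up to an additive error proportional to $n$.

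**Keywords:** Gaussian random fields; Matérn covariance; multimodality; profile likelihood; nugget effect; NP-hardness.

## 1 Introduction

Gaussian random fields with Matérn covariance are a standard model in geostatistics, computer experiments and machine learning. Their parameters are usually estimated by maximum likelihood (Mardia and Marshall, 1984; Stein, 1999). In practice, the mean and variance are eliminated analytically and a local optimizer is applied to the resulting profile likelihood. This is guaranteed to be reliable only if there are no spurious local maxima.

The question of whether such maxima exist has a long history. Warnes and Ripley (1987) reported several of them for an exponential covariance, which is the Matérn model with smoothness $1/2$. Mardia and Watkins (1989) found a single mode when they re-examined that example. They associated multimodality with covariances, such as the spherical one, that are not twice differentiable in the range. Stein (1999, Chapter 6) also doubted the exponential example, and remarked that he knew of no Matérn likelihood with more than one local maximum.

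There are some positive results. For the exponential model with known mean on an equally spaced line, the likelihood equation has a single admissible root (Hasza, 1980). The limiting likelihood of a correctly specified ARMA model has no spurious maxima (Åström and Söderström, 1974).

Multiple maxima are known in related models. Rasmussen and Williams (2006, Section 5.4.1) give a numerical example with two maxima for a squared exponential covariance with noise. Drton and Richardson (2004) exhibit them in seemingly unrelated regressions, and Stephenson et al. (2021) show that the cross-validation loss of ridge regression need not be quasiconvex. To our knowledge, no earlier result determines which shapes a Matérn likelihood can take, or the complexity of maximizing it.

In this work we show that the profile likelihood of the range can take any shape. The construction uses widely separated pairs of sites. Each pair contributes a bivariate Gaussian likelihood, and nonnegative combinations of these contributions turn out to be dense in the continuous functions. We prove density by duality, as in the classical proof of Müntz's theorem (Rudin, 1987, Theorem 15.26). The additional difficulty is that the weights must be nonnegative. We overcome it by comparing the rates at which a correlation and its square decay.

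Section 2 introduces the model and the two main tools. Section 3 describes the possible shapes of the likelihood, and Section 4 treats data drawn from a Gaussian field. Section 5 applies the results to anisotropic models, and Section 6 discusses their scope. The proofs are in the Appendix.

## 2 Matérn fields and designs of separated pairs

In this section, we define the profile likelihood, reduce it to a sum over pairs for a class of designs, and show that these sums are dense.

### 2.1 Model description

The Matérn correlation function with smoothness $\nu>0$ is
$$
M(t;\nu)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,t^\nu K_\nu(t),\qquad t>0,
$$
which decreases strictly from $1$ to $0$. The integral representation of the Bessel function $K_\nu$ (Watson, 1944, Section 7.3) gives
$$
M(t;\nu)=c_\nu t^{\nu-1/2}e^{-t}J(t,\nu),\qquad
J(t,\nu)=\frac{1}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-1/2}\Big(1+\frac{u}{2t}\Big)^{\nu-1/2}du, \tag{1}
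$$
where $c_\nu=2^{1/2-\nu}\sqrt\pi/\Gamma(\nu)$. Note that $J(t,\nu)\to1$ as $t\to\infty$.

Observations at distinct sites $\mathbf s_1,\dots,\mathbf s_n\in\mathbb R^d$ are modeled as $N(\beta\mathbf 1,\sigma^2\mathbf R_\theta)$. The matrix $\mathbf R_\theta$ has unit diagonal and off-diagonal entries $\rho_\theta(\mathbf s_i-\mathbf s_j)$, where
$$
\rho_\theta(\mathbf x)=(1-\eta)\,M(\kappa\|\mathbf x\|;\nu),\qquad \theta=(\kappa,\nu,\eta).
$$
Here $\kappa>0$ is the inverse range and $\eta\in[0,1)$ is the nugget proportion. For nonconstant data $\mathbf y$, maximizing over $\beta$ and $\sigma^2$ gives, up to a constant, the profile log-likelihood
$$
\ell(\theta)=-\tfrac12\log\det\mathbf R_\theta-\tfrac n2\log Q(\theta),\qquad
Q(\theta)=\min_\beta\,(\mathbf y-\beta\mathbf 1)^\top\mathbf R_\theta^{-1}(\mathbf y-\beta\mathbf 1).
$$
Every local maximum of $\ell$ gives a local maximum of the full likelihood. The restricted version of $\ell$ is
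$$
\ell_R(\theta)=\ell(\theta)+\tfrac12\log Q(\theta)-\tfrac12\log\mathbf 1^\top\mathbf R_\theta^{-1}\mathbf 1 .
$$

When $\nu$ and $\eta$ are fixed, we write $\ell(\kappa)$ and $\rho_h(\kappa)=(1-\eta)M(\kappa h;\nu)$. Throughout, $I=[a,b]$ with $0<a<b$. Sites on a line can be placed in any $\mathbb R^d$.

### 2.2 Separated pairs

A *pair* $(\mathbf x,A,B)$, with $\mathbf x\ne\mathbf 0$ and $A,B\ge0$, consists of two sites at lag $\mathbf x$ carrying the values $\sqrt A+\sqrt B$ and $\sqrt A-\sqrt B$. With zero mean and unit variance, its log-likelihood is, up to a constant,
$$
G_\theta(\mathbf x,A,B)=-\tfrac12\log(1-\rho^2)-\frac{A}{1+\rho}-\frac{B}{1-\rho},\qquad \rho=\rho_\theta(\mathbf x). \tag{2}
$$
We combine pairs with single sites, whose role is to fix the estimated mean and variance. Each pair and each single site is called a *group*. The following result holds for any family of nonnegative stationary correlation functions $\rho_\theta$, $\theta\in\Theta$.

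**Proposition 2.1.** *Consider $K\ge1$ pairs $(\mathbf x_k,A_k,B_k)$ and $2N$ single sites, half with value $1$ and half with value $-1$. Let $n=2K+2N$. Suppose that $A_k,B_k\le T$, that $\rho_\theta(\mathbf x_k)\le1-\delta$, and that all correlations between different groups are at most $\bar\rho\le\delta/(2n)$, for every $\theta\in\Theta$. There is $C=C(T,\delta)$ such that, if $N\ge CK$, then for some constant $c$,*
$$
\sup_{\theta\in\Theta}\Big|\ell(\theta)-c-\sum_{k=1}^K G_\theta(\mathbf x_k,A_k,B_k)\Big|\le \frac{CK^2}{N}+\frac{2n^2\bar\rho}{\delta}.
$$
*The same holds for $\ell_R$.*

On a compact parameter set, the error is made as small as desired by taking $N$ large and then moving the groups far apart.

### 2.3 Approximation by pair likelihoods

To first order, a pair at a large lag $h$ contributes a multiple of $\rho_h$, and the data determine the sign of the multiple. The next proposition shows that this freedom is enough.

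**Proposition 2.2.** *Fix $\nu$ and $\eta$. For each integer $h\ge H$, let $\varphi_h^+,\varphi_h^-\in C(I)$ satisfy*
$$
|\varphi_h^\pm-d_h^\pm-c_h^\pm\rho_h|\le C\rho_h^2\ \text{ on } I,\qquad \pm c_h^\pm\ge\tfrac12e^{-ah/2},
$$
*where $c_h^\pm$, $d_h^\pm$ and $C$ are constants. Then the finite sums $c+\sum_h(w_h^+\varphi_h^++w_h^-\varphi_h^-)$, with $c\in\mathbb R$ and $w_h^\pm\ge0$, are dense in $C(I)$.*

**Corollary 2.3.** *For every $g\in C(I)$ and $\varepsilon>0$, there are finitely many pairs with integer lags $h_k$ and a constant $c$ such that $\sup_{\kappa\in I}|\sum_kG_\kappa(h_k,A_k,B_k)-c-g(\kappa)|<\varepsilon$.*

## 3 The shape of the likelihood

In this section, we state the main results for deterministic data.

### 3.1 Estimation of the range

Corollary 2.3 and Proposition 2.1 together give the following theorem.

**Theorem 3.1.** *Fix $\nu>0$ and $\eta\in[0,1)$. For every $g\in C(I)$ and $\varepsilon>0$, there are finitely many integer sites on a line, data at these sites, and a constant $c$ such that*
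$$
\sup_{\kappa\in I}|\ell(\kappa)-c-g(\kappa)|<\varepsilon .
$$
*The same holds for $\ell_R$.*

Taking $g$ to be an oscillating function gives any number of local maxima, separated by valleys of any depth. This includes the exponential model without nugget, so smoothness of the covariance in the range does not prevent multimodality.

The theorem also has a Bayesian consequence. Under the prior $d\beta\,d\sigma^2/\sigma^2$, the integrated likelihood of $\kappa$ is proportional to $e^{\ell_R}$. Hence, for any positive continuous prior density on $I$, the posterior density can be uniformly close to any positive continuous density on $I$.

### 3.2 Joint estimation of range, smoothness and nugget

One might hope that the additional maxima turn into saddle points when more parameters are free. They do not have to.

**Theorem 3.2.** *Let $(\kappa_i,\nu_i)\in(0,\infty)^2$, $i=1,\dots,m$, have distinct $\kappa_i$. Let $\eta_*\in(0,1)$ and $r>0$. There is a data set on a line for which $\ell(\kappa,\nu,\eta)$ has a local maximum within distance $r$ of each point $(\kappa_i,\nu_i,\eta_*)$. If $\eta$ is instead fixed in $[0,1)$, the corresponding statement holds for $\ell(\kappa,\nu)$. Both statements also hold for $\ell_R$.*

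## 4 Multiple maxima for Gaussian data

The data in Section 3 are chosen by hand. In this section, they are drawn from a Gaussian field, and $\nu$ and $\eta$ are fixed at arbitrary values.

### 4.1 Correctly specified models

Few sites are needed. The next result gives two maxima with six sites.

**Proposition 4.1.** *For every $n\ge4$, there are $n$ sites on a line and a nonempty open set of data vectors for which $\ell(\kappa)$ has at least $\lfloor n/2\rfloor-1$ local maxima. This event therefore has positive probability under every Matérn model.*

With more sites, the probability can be close to one.

**Theorem 4.2.** *Suppose that the data follow the fitted Matérn model with given true parameters. For every $m$ and $\varepsilon>0$, there is a design on a line for which $\ell(\kappa)$ has at least $m$ local maxima with probability at least $1-\varepsilon$.*

The maxima constructed for these two results are shallow, and they occur at ranges that are short compared with the spacing of the sites.

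### 4.2 Nearly correct models

An arbitrarily small misspecification is enough to produce deep maxima at prescribed ranges. Let $f_0$ be the spectral density on $\mathbb R^d$ of the covariance $(1-\eta)M(\kappa_0\|\mathbf x\|;\nu)$, where $\kappa_0>0$.

**Theorem 4.3.** *Let $g\in C(I)$ and $\varepsilon\in(0,1)$. There are a centered, stationary and isotropic Gaussian field $Z$ on $\mathbb R^d$, and designs $S_1,S_2,\dots$, with the following properties.*

1. *The spectral density $f$ of $Z$ satisfies $|f-f_0|\le\varepsilon f_0$ at every frequency.*
2. *If $Z$ is observed on $S_r$ with independent $N(0,\eta)$ errors, then*
$$
P\Big(\inf_{c\in\mathbb R}\ \sup_{\kappa\in I}\big|r^{-1}\ell(\kappa)-c-g(\kappa)\big|\le\varepsilon\Big)\to1\qquad(r\to\infty).
$$

For oscillating $g$, the valleys between the maxima have depth of order $r$. Thus, collecting more data does not remove them.

## 5 Application to anisotropic models

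In computer experiments and machine learning, each coordinate usually has its own range parameter. For fixed $\nu$ and $\eta$, we consider
$$
\rho_\theta(\mathbf x)=(1-\eta)\,M\Big(\big(\textstyle\sum_{j=1}^d\theta_jx_j^2\big)^{1/2};\nu\Big),\qquad\theta\in[1,2]^d. \tag{3}
$$
Corollary 2.3 allows us to encode a combinatorial problem in the likelihood of this model.

**Theorem 5.1.** *For every $\nu>0$ and $\eta\in[0,1)$, there is $c>0$ for which the following problem is NP-hard. Given $d$, sites $\mathbf s_1,\dots,\mathbf s_n\in\mathbb Z^d$ and rational data, find a rational $\theta\in[1,2]^d$ such that*
$$
\ell(\theta)\ge\max_{[1,2]^d}\ell-cn .
$$
*The same holds for $\ell_R$.*

The correlation matrices in the reduction have uniformly bounded condition numbers. The hardness is therefore not caused by numerical instability.

## 6 Conclusions

We have shown that the Matérn likelihood can have arbitrarily many local maxima, for every smoothness, and that its profile in the range can approximate any continuous function. Multiple maxima can be typical under the correct model, and deep under a nearly correct one. For anisotropic models of growing dimension, approximate maximization is NP-hard.

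These are worst-case statements over designs, and they do not say that multimodality is common in applications. In particular, they neither confirm the example of Warnes and Ripley nor cover complete regular grids. We also leave open whether an exactly correct model can produce spurious maxima whose depth grows with the sample size. Any general guarantee for local optimization must, however, restrict the design or the data.

## Appendix

In this Appendix, we prove the results in the order in which they were stated.

## A Proofs for Section 2

### A.1 Proof of Proposition 2.1

Let $\mathbf R^0$ be the block-diagonal matrix obtained from $\mathbf R=\mathbf R_\theta$ by deleting the correlations between groups. Define $Q^0$, $\ell^0$ and $\ell^0_R$ from $\mathbf R^0$. Since $\mathbf R^0\succeq\delta\mathbf I$ and $\|\mathbf R-\mathbf R^0\|\le n\bar\rho$, we have
$$
(1-\tau)\mathbf R^0\preceq\mathbf R\preceq(1+\tau)\mathbf R^0,\qquad \tau=n\bar\rho/\delta\le\tfrac12 .
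$$
Replacing $\mathbf R$ by $\mathbf R^0$ therefore changes $\log\det\mathbf R$ by at most $2n\tau$. It changes each of $\log Q$ and $\log\mathbf 1^\top\mathbf R^{-1}\mathbf 1$ by at most $2\tau$. Hence, for any nonconstant data,
$$
|\ell-\ell^0|\le 2n^2\bar\rho/\delta,\qquad|\ell_R-\ell_R^0|\le2n^2\bar\rho/\delta. \tag{4}
$$

Write $\rho_k=\rho_\theta(\mathbf x_k)$. Then $Q^0=2N+q-p^2/w$, where
$$
q=\sum_k\Big(\frac{2A_k}{1+\rho_k}+\frac{2B_k}{1-\rho_k}\Big),\qquad p=\sum_k\frac{2\sqrt{A_k}}{1+\rho_k},\qquad w=2N+\sum_k\frac2{1+\rho_k}.
$$
Here $q$, $p$ and $w-2N$ are all $O(K)$, with constants depending only on $T$ and $\delta$. For $N\ge CK$, it follows that
$$
\log Q^0=\log 2N+\frac{q}{2N}+O(K^2/N^2).
$$
Since $n/2=N+K$,
$$
\ell^0=c-\tfrac12\sum_k\log(1-\rho_k^2)-\tfrac12q+O(K^2/N).
$$
By (2), this is the required expansion. Finally, $\ell_R^0-\ell^0=\frac12\log(Q^0/w)=O(K/N)$. ∎

### A.2 Proof of Proposition 2.2

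Suppose that the sums are not dense. They form a convex cone. By the Hahn–Banach and Riesz theorems, there is then a nonzero finite signed measure $\mu$ on $I$ with $\int\varphi\,d\mu\le0$ for every $\varphi$ in the cone. The cone contains all constants, so $\mu(I)=0$. Let $a_0\ge a$ be the smallest point of the support of $\mu$, and set
$$
F(h)=\int M(\kappa h;\nu)\,\mu(d\kappa).
$$

**The function $F$ decays quickly on the integers.** Integrating $\varphi_h^\pm$ against $\mu$ gives
$$
(1-\eta)\,c_h^\pm F(h)\le C\|\mu\|\,\rho_h(a_0)^2 .
$$
Choose the sign to agree with that of $F(h)$. Then $|F(h)|\le C'e^{ah/2}M(a_0h;\nu)^2$. Since $2a_0-a/2\ge3a_0/2$, equation (1) yields
$$
F(h)=O(e^{-\gamma h})\quad\text{for integers }h\to\infty,\qquad\gamma=\tfrac54a_0. \tag{5}
$$

**The Fourier transform extends to a disc.** Put $\alpha=\nu+1/2$. The Fourier transform of $x\mapsto F(|x|)$ on $\mathbb R$ is $C_\nu S(\omega)$, where $C_\nu>0$ and
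$$
S(\omega)=\int\frac{\kappa^{2\nu}}{(\kappa^2+\omega^2)^{\alpha}}\,\mu(d\kappa).
$$
With the principal branch, $S$ is holomorphic on $\Omega=\mathbb C\setminus\{iy:|y|\ge a_0\}$. The function $F(|x|)$ is continuous and decays exponentially, and $S(\omega)=O(|\omega|^{-1-2\nu})$ on horizontal strips. Poisson summation therefore applies, and for real $\omega$,
$$
S(\omega)=C_\nu^{-1}\sum_{h\in\mathbb Z}F(|h|)e^{-i\omega h}-\sum_{k\ne0}S(\omega+2\pi k).
$$
Consider the rectangle $\mathcal R=\{|\operatorname{Re}\omega|<\pi,\ |\operatorname{Im}\omega|<\gamma\}$. The first series is holomorphic on $\mathcal R$ by (5). The second is holomorphic there because its arguments avoid the imaginary axis and it converges uniformly. As $\mathcal R\cap\Omega$ is connected, $S$ extends holomorphically to $\mathcal R\cup\Omega$. This set contains the disc $|\omega|<\gamma$.

**The measure vanishes near $a_0$.** The Taylor series of $S$ at zero is
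$$
\sum_{j\ge0}\binom{-\alpha}{j}m_j\,\omega^{2j},\qquad m_j=\int\kappa^{-2j-1}\mu(d\kappa).
$$
Since $|\binom{-\alpha}{j}|^{1/j}\to1$, the series $\sum_jm_jz^j$ converges for $|z|<\gamma^2$. Near zero, this series equals the Cauchy transform $\int\kappa(\kappa^2-z)^{-1}\mu(d\kappa)$. The Cauchy transform thus extends holomorphically across $(0,\gamma^2)$. By the Stieltjes inversion formula, $\mu$ vanishes on $(0,\gamma)$. This contradicts $a_0<\gamma$. ∎

### A.3 Proof of Corollary 2.3

By (1), we can choose $H\ge1$ such that
$$
\sum_{h\ge H}\sup_I\big|\tfrac12\log(1-\rho_h^2)\big|<\varepsilon/2 .
$$
The functions
$$
\varphi_h^\pm=-\frac1{1\pm\rho_h}=-1\pm\rho_h-\frac{\rho_h^2}{1\pm\rho_h} \tag{6}
$$
satisfy the assumptions of Proposition 2.2. Hence $g$ is within $\varepsilon/2$ of a constant plus a finite sum $\sum_{h\ge H}(A_h\varphi_h^++B_h\varphi_h^-)$ with $A_h,B_h\ge0$. Take one pair $(h,A_h,B_h)$ for each $h$ in this sum and apply (2). ∎

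## B Proofs for Section 3

### B.1 Proof of Theorem 3.1

Apply Corollary 2.3 with error $\varepsilon/2$. In Proposition 2.1, take $N$ so large that the first error term is below $\varepsilon/4$. Then place the groups on the integers so far apart that the second error term is below $\varepsilon/4$. ∎

### B.2 Proof of Theorem 3.2

First fix $\eta\in[0,1)$, and regard $\rho_h$ and the functions $\varphi_h^\pm$ in (6) as functions of $(\kappa,\nu)$. Let $\mathcal J\varphi\in\mathbb R^{5m}$ collect the first and second derivatives of $\varphi$ at the $m$ given points.

**The vectors $\mathcal J\varphi_h^\pm$, $h\ge1$, generate $\mathbb R^{5m}$ as a convex cone.** Otherwise, there is a nonzero functional
$$
\Lambda\varphi=\sum_{i=1}^m\ \sum_{1\le p+q\le2}\lambda_{ipq}\,\partial_\kappa^p\partial_\nu^q\varphi(\kappa_i,\nu_i)
$$
with $\Lambda\varphi_h^\pm\le0$ for all $h$. Among the indices with a nonzero coefficient, let $i$ be the one with the smallest $\kappa_i$.

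By (1), $\rho_h=h^{\nu-1/2}e^{-\kappa h}V_h(\kappa,\nu)$, where $V_h=(1-\eta)c_\nu\kappa^{\nu-1/2}J(\kappa h,\nu)$. As $h\to\infty$, $V_h$ tends to a positive limit $V$. Differentiation under the integral in (1) shows that its derivatives of order at most two stay bounded. Leibniz's rule then gives
$$
\partial_\kappa^p\partial_\nu^q\rho_h=h^{\nu-1/2}e^{-\kappa h}(-h)^p(\log h)^q\,(V+o(1)),\qquad p+q\le2. \tag{7}
$$
The terms of $\Lambda\rho_h$ therefore have pairwise different orders of magnitude. It follows that $|\Lambda\rho_h|\ge c\,h^{\nu_i-1/2}e^{-\kappa_ih}$ for some $c>0$ and all large $h$. On the other hand, (6) and (7) imply
$$
|\Lambda\rho_h|\le\max_\pm\Big|\Lambda\frac{\rho_h^2}{1\pm\rho_h}\Big|=O(h^Ce^{-2\kappa_ih}).
$$
This is a contradiction.

**Fixed nugget.** We can now choose a finite sum $\varphi=\sum_h(A_h\varphi_h^++B_h\varphi_h^-)$, with $A_h,B_h\ge0$, that has zero gradient and Hessian $-\mathbf I$ at every $(\kappa_i,\nu_i)$. Choose disjoint closed discs $D_i\subset(0,\infty)^2$ centered at these points, with radii below $r/2$, such that $\varphi$ is larger at the center than anywhere on the boundary. Let
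$$
\Phi(\theta)=\sum_hG_\theta(h,tA_h,tB_h).
$$
This is $t\varphi$ plus a function that does not depend on $t$. For large $t$, the value of $\Phi$ at each center exceeds its values on $\partial D_i$ by more than $3$. Proposition 2.1, applied with error below $1$, gives a local maximum in the interior of every $D_i$.

**Unknown nugget.** Carry out the construction above at $\eta=\eta_*$. By continuity, there is a closed interval $U\subset(0,1)$ centered at $\eta_*$, of length below $r$, such that $\Phi(\kappa_i,\nu_i,\eta_*)>\Phi+2$ on $\partial D_i\times U$ for every $i$.

Add $K'$ pairs with a small lag $h_0$, with $A=1-\eta_*/2$ and $B=\eta_*/2$. As $h_0\to0$, the contribution of each such pair converges uniformly on the sets $D_i\times U$ to
$$
P(\eta)=-\tfrac12\Big(\log(2-\eta)+\frac{2-\eta_*}{2-\eta}\Big)-\tfrac12\Big(\log\eta+\frac{\eta_*}{\eta}\Big).
$$
Both terms are uniquely maximized at $\eta_*$. For large $K'$, the value of $\Phi+K'P$ at $(\kappa_i,\nu_i,\eta_*)$ therefore exceeds its values on the whole boundary of $D_i\times U$ by more than $2$. Take $h_0$ small and apply Proposition 2.1, so that the total error is below $1$. Each set $D_i\times U$ then contains an interior local maximum. ∎

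## C Proofs for Section 4

For fixed $n$, write $\mathbf R=\mathbf I+\mathbf E$ and $\mathbf z=\mathbf y-\bar y\mathbf 1$. Since $\operatorname{tr}\mathbf E=0$ and $\mathbf 1^\top\mathbf z=0$, we have, as $\mathbf E\to\mathbf 0$,
$$
\log\det\mathbf R=O(\|\mathbf E\|^2),\qquad Q=\|\mathbf z\|^2-\mathbf z^\top\mathbf E\mathbf z+O(\|\mathbf E\|^2\|\mathbf z\|^2).
$$
With $\ell_\infty=\lim_{\kappa\to\infty}\ell(\kappa)$, this gives
$$
\ell-\ell_\infty=\frac n{\|\mathbf z\|^2}\sum_{i<j}z_iz_jE_{ij}+O(\|\mathbf E\|^2). \tag{8}
$$
We also use that $M(t+u;\nu)/M(t;\nu)\to e^{-u}$ as $t\to\infty$, which follows from (1).

### C.1 Proof of Proposition 4.1

Let the gaps between consecutive sites be $1+i/T$ for $i=0,\dots,n-3$, followed by a last gap of length $2$. Choose distinct $x_1,\dots,x_{n-3}\in(0,1)$ and write
$$
P(x)=\prod_j(x_j-x)=\sum_{i=0}^{n-3}c_ix^i .
$$
All the $c_i$ are nonzero. Put $y_1=1$ and $y_{i+2}=c_i/y_{i+1}$ for $0\le i\le n-3$, and choose $y_n$ so that $\bar y=0$. For fixed $t>0$, equation (8) gives
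$$
\frac{\ell(Tt)-\ell_\infty}{\rho_1(Tt)}\to\frac n{\|\mathbf y\|^2}P(e^{-t})\qquad(T\to\infty).
$$
There are $t_1<\dots<t_{n-2}$ at which $P(e^{-t})$ alternates in sign, the last sign being positive. For large $T$, the numbers $\ell(Tt_j)-\ell_\infty$ have the same signs, and these strict inequalities persist in a neighborhood of $\mathbf y$.

Since $\ell(\kappa)\to\ell_\infty$, each positive sign with $j\ge2$ yields a separate local maximum. There are $\lfloor n/2\rfloor-1$ such signs. ∎

### C.2 Proof of Theorem 4.2

The function $\ell-\ell_\infty$ is invariant under affine changes of the data, so we may take the true mean and variance to be $0$ and $1$. Let $k$ be a multiple of $3$, and let $L\ge2$ be an integer. For $j=1,\dots,k$, define
$$
N_j=L^{2j(2k+1-j)},\qquad\kappa_j=(2k+1-2j)\log L .
$$
The design has $N_j$ pairs of sites at lag $T+j$ for each $j$. Different pairs are at least $2T$ apart.

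Let $T\to\infty$. The law of the data converges in total variation to that of independent standard normal variables. For fixed data, (8) gives
$$
\frac{\ell(\kappa_j)-\ell_\infty}{\rho_T(\kappa_j)}\to\frac n{\|\mathbf z\|^2}\sum_{l=1}^ke^{-\kappa_jl}W_l
=\frac{nL^{j^2}}{\|\mathbf z\|^2}\sum_{l=1}^kL^{-(l-j)^2}\frac{W_l}{\sqrt{N_l}},
$$
where $W_l$ is the sum of $z_iz_{i'}$ over the pairs at lag $T+l$.

Now let $L\to\infty$ under the independent law. Centering by $\bar y$ changes each $W_l$ by $O_P(1)$. By the central limit theorem, the variables $W_l/\sqrt{N_l}$ converge jointly to independent standard normal variables. The term $l=j$ dominates the last sum. Thus, in the iterated limit, the signs of $\ell(\kappa_j)-\ell_\infty$ are independent and symmetric.

Split the indices into $k/3$ consecutive triples. In the limit, each triple shows the pattern $(-,+,-)$ independently with probability $1/8$. Each such pattern gives a separate local maximum. It remains to take $k$, then $L$, and then $T$ large. ∎

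### C.3 Proof of Theorem 4.3

**Choice of the field.** If two observations at lag $h$ have mean zero, unit variance and correlation $u$, their expected log-likelihood is, up to a constant,
$$
\bar G_h(\kappa;u)=-\tfrac12\log(1-\rho_h^2)-\frac{1-u\rho_h}{1-\rho_h^2}=-1+u\rho_h+O(\rho_h^2).
$$
Put $\lambda=\min(a,\kappa_0)/2$. For all sufficiently large $H$, the functions
$$
\varphi_h^\pm=\bar G_h\big(\cdot\,;\rho_h(\kappa_0)\pm e^{-\lambda h}\big),\qquad h\ge H,
$$
satisfy the assumptions of Proposition 2.2. Since $\bar G_h$ is affine in $u$, the two terms with a given $h$ can be merged. We obtain a finite set $\mathcal H$ of integers $h\ge H$, weights $w_h\ge0$ and numbers $|b_h|\le e^{-\lambda h}$ such that
$$
\bar G=\sum_{h\in\mathcal H}w_h\bar G_h\big(\cdot\,;\rho_h(\kappa_0)+b_h\big)
$$
is within $\varepsilon/2$ of $g$ plus a constant.

Fix a smooth function $\psi$ supported in $(-1/2,1/2)$ with $\psi(0)=1$, and let
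$$
\Delta(\mathbf x)=\sum_{h\in\mathcal H}b_h\psi(\|\mathbf x\|-h).
$$
Fix an integer $p\ge\nu+d/2$. The derivatives of $\psi(\|\mathbf x\|-h)$ up to order $2p$ are bounded uniformly in $h\ge1$, and they are supported on a set of volume $O(h^{d-1})$. Integration by parts gives
$$
|\hat\Delta(\boldsymbol\omega)|\le C(1+\|\boldsymbol\omega\|^2)^{-p}\sum_{h\ge H}h^{d-1}e^{-\lambda h},
$$
with $C$ independent of $H$ and $\mathcal H$.

The density $f_0$ is proportional to $(\kappa_0^2+\|\boldsymbol\omega\|^2)^{-\nu-d/2}$. If $H$ was chosen large enough, the function $(1-\eta)M(\kappa_0\|\mathbf x\|;\nu)+\Delta(\mathbf x)$ is therefore an isotropic covariance whose spectral density satisfies $|f-f_0|\le\varepsilon f_0$. Let $Z$ have this covariance. The observations then have unit variance, and their correlation at lag $h\in\mathcal H$ is $\rho_h(\kappa_0)+b_h$.

**Choice of the designs.** Let $S_r$ consist of $\lfloor rw_h\rfloor$ pairs of sites at each lag $h\in\mathcal H$, together with $r^2$ single sites. Move the groups so far apart that the error in (4) is at most $1$ on $I$, and that the law of the data is within $1/r$ in total variation of the law with independent groups. It then suffices to study $\ell^0$ under the latter law.

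Let $V$ be the sum of squares at the single sites, and let $q(\kappa)$ be the sum of the quadratic forms of the pairs. Then $V/n\to1$ in probability. Uniformly on $I$, we have
$$
q=O_P(r),\qquad \mathbf 1^\top(\mathbf R^0)^{-1}\mathbf y=O_P(r),\qquad \mathbf 1^\top(\mathbf R^0)^{-1}\mathbf 1\ge r^2 .
$$
Hence $Q^0=V+q+O_P(1)$, and
$$
\ell^0=-\tfrac n2\log V-\tfrac12\log\det\mathbf R^0-\tfrac12q+o_P(r).
$$
The function $q$ depends linearly on finitely many sums of squares and products, with coefficients bounded on $I$. By the law of large numbers, $r^{-1}(\ell^0+\frac n2\log V)$ converges in probability to $\bar G$, uniformly on $I$. ∎

## D Proof of Theorem 5.1

We use the following consequence of Papadimitriou and Yannakakis (1991) and Arora et al. (1998). There is $\gamma>0$ such that it is NP-hard to find, in a given graph, a cut whose size is at least $1-\gamma$ times the maximum. Put $\varepsilon=\gamma/18$.

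Apply Corollary 2.3 twice, with $\kappa=\sqrt t$. This gives two fixed finite lists of pairs with integer lags. Up to a constant and an error below $\varepsilon$, the first list contributes $(t-3/2)^2$ for $t\in[1,2]$, and the second contributes $-(t-3)^2$ for $t\in[2,4]$. By continuity, their data values can be taken to be rational.

Consider a graph with vertices $1,\dots,d$ and $m\ge1$ edges, and let $\mathbf e_i$ denote the coordinate vectors. For each edge $\{i,j\}$, include three lists:

- the first list, with each lag $h$ replaced by $h\mathbf e_i$;
- the first list, with each lag $h$ replaced by $h\mathbf e_j$;
- the second list, with each lag $h$ replaced by $h(\mathbf e_i+\mathbf e_j)$.

By (3), these lists are evaluated at $t=\theta_i$, $t=\theta_j$ and $t=\theta_i+\theta_j$, respectively. Put $x_i=\theta_i-3/2$. Up to a constant and an error of $3\varepsilon m$, the total contribution is
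$$
F(\theta)=\sum_{\{i,j\}}\big(x_i^2+x_j^2-(x_i+x_j)^2\big)=-2\sum_{\{i,j\}}x_ix_j .
$$

The number $K$ of pairs is a fixed multiple of $m$, and the constants $T$ and $\delta$ in Proposition 2.1 do not depend on the graph. Take $N$ to be a sufficiently large fixed multiple of $m$. Separate the groups along the first axis by a sufficiently large multiple of $\log n$. By (1) and Proposition 2.1, $\ell$ is then within $4\varepsilon m$ of $F$ plus a constant, and the same holds for $\ell_R$. The instance is constructed in polynomial time, and $n=C_0m$ for a constant $C_0$.

Let $c=\varepsilon/C_0$. Any $\theta$ with $\ell(\theta)\ge\max\ell-cn$ satisfies $F(\theta)\ge\max F-9\varepsilon m$. Since $F$ is affine in each coordinate, we can move the coordinates one at a time to $\{1,2\}$ without decreasing $F$. At a corner of the cube, $F$ equals the size of the corresponding cut minus $m/2$.

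We thus obtain a cut within $9\varepsilon m$ of the maximum. The maximum cut has at least $m/2$ edges, so our cut has at least $1-18\varepsilon=1-\gamma$ times the maximum size. ∎

## References

Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. *Journal of the ACM* **45**, 501–555.

Åström, K. J. and Söderström, T. (1974). Uniqueness of the maximum likelihood estimates of the parameters of an ARMA model. *IEEE Transactions on Automatic Control* **19**, 769–773.

Drton, M. and Richardson, T. S. (2004). Multimodality of the likelihood in the bivariate seemingly unrelated regressions model. *Biometrika* **91**, 383–392.

Hasza, D. P. (1980). A note on maximum likelihood estimation for the first-order autoregressive process. *Communications in Statistics – Theory and Methods* **9**, 1411–1415.

Mardia, K. V. and Marshall, R. J. (1984). Maximum likelihood estimation of models for residual covariance in spatial regression. *Biometrika* **71**, 135–146.

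Mardia, K. V. and Watkins, A. J. (1989). On multimodality of the likelihood in the spatial linear model. *Biometrika* **76**, 289–295.

Papadimitriou, C. H. and Yannakakis, M. (1991). Optimization, approximation, and complexity classes. *Journal of Computer and System Sciences* **43**, 425–440.

Rasmussen, C. E. and Williams, C. K. I. (2006). *Gaussian Processes for Machine Learning*. MIT Press.

Rudin, W. (1987). *Real and Complex Analysis*, 3rd ed. McGraw-Hill.

Stein, M. L. (1999). *Interpolation of Spatial Data: Some Theory for Kriging*. Springer.

Stephenson, W., Frangella, Z., Udell, M. and Broderick, T. (2021). Can we globally optimize cross-validation loss? Quasiconvexity in ridge regression. *Advances in Neural Information Processing Systems* **34**.

Warnes, J. J. and Ripley, B. D. (1987). Problems with likelihood estimation of covariance functions of spatial Gaussian processes. *Biometrika* **74**, 640–642.

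Watson, G. N. (1944). *A Treatise on the Theory of Bessel Functions*, 2nd ed. Cambridge University Press.
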